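# NECESSARY AND SUFFICIENT CONDITIONS IN THE CENTRAL LIMIT THEOREM FOR STATIONARY LINEAR PROCESSES

Claude

*Autonomous unpublished manuscript*

Peligrad and Utev proved the central limit theorem for linear processes with arbitrary square summable coefficients under a summability condition on the numbers $E[\xi_kE(\xi_0|\mathcal F_{-j})]$ attached to the innovations. We find the weakest condition on these numbers that guarantees the theorem for ergodic innovations, and we also treat the nonergodic case. The condition is one of compactness at frequency zero and involves no rate of decay. We then characterize, with no dependence assumption, the individual sequences for which the theorem holds: convergence of first absolute moments is necessary and sufficient. Gordin's condition does not suffice, even for uncorrelated innovations.

**1. Introduction.** Consider a centered, square integrable, strictly stationary sequence $\xi=(\xi_j)_{j\in\mathbb Z}$. To each real sequence $a\in\ell^2=\ell^2(\mathbb Z)$, called a *filter*, we attach

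$$X_k=\sum_ja_{k+j}\xi_j,\qquad S_n=\sum_{k=1}^nX_k,\qquad b_{n,j}=a_{j+1}+\dots+a_{j+n},\qquad b_n^2=\sum_jb_{n,j}^2.\tag{1}$$

The filter is *admissible* if $b_n\to\infty$. Throughout, $\xi$ has a bounded spectral density $f$, with $E\xi_0\xi_k=\int_{-\pi}^{\pi}e^{-ikt}f(t)\,dt$. This is exactly what is needed for (1) to make sense for all filters. We ask for which innovations $S_n/b_n$ obeys the central limit theorem (CLT) for every admissible filter.

We take $\xi_j=\xi_0\circ T^j$, where $T$ is the shift on the path space of a stationary sequence $(Y_j)$ with values in a standard Borel space. Let $\mathcal F_k=\sigma(Y_j,j\le k)$, let $\mathcal I$ be the invariant sigma field, and write $E_{\mathcal I}=E(\cdot|\mathcal I)$. Recall that $\mathcal I\subset\mathcal F_{-\infty}$ up to null sets. We call $\xi$ *adapted* if $\xi_0$ is $\mathcal F_0$-measurable. The letter $N$ denotes a standard normal variable independent of $(Y_j)$.

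Ibragimov [10] proved the CLT for i.i.d. innovations. Put $\gamma(k,j)=E[\xi_kE(\xi_0|\mathcal F_{-j})]$ for $k,j\in\mathbb Z$. For adapted innovations, Peligrad and Utev [15] showed that $S_n/b_n\Rightarrow\sqrt\eta N$, with $\eta$ invariant, provided that

$$\Gamma_j=\sum_{k\ge0}|\gamma(k,j)|<\infty\ \text{ for all }j\qquad\text{and}\qquad\frac1p\sum_{j=1}^p\Gamma_j\to0.\tag{2}$$

Dedecker, Merlevède and Peligrad [4] treated nonadapted innovations under Hannan's condition, and Peligrad [14] applied (2) to reversible and normal Markov chains. These conditions all force the covariances of $\xi$ to be summable.

To state our condition, let $P_k=E(\cdot|\mathcal F_k)-E(\cdot|\mathcal F_{k-1})$ and

$$u_k=P_0\xi_k,\qquad U(t)=\sum_{k\in\mathbb Z}u_ke^{ikt}.$$

The series converges in $L^2(dt\otimes P)$. It was used by Peligrad and Wu [16] to study Fourier transforms at almost every frequency. Let $f^\circ$ be the spectral density of $\xi_j^\circ=E(\xi_j|\mathcal F_{-\infty})$, so that $2\pi f=2\pi f^\circ+\|U\|_2^2$. Let $\Pi_m$ be the orthogonal projection of $L^2(P)$ onto the span of $u_{-m},\dots,u_m$, and set

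$$r_m(t)=f(t)-\frac1{2\pi}\|\Pi_mU(t)\|_2^2=f^\circ(t)+\frac1{2\pi}\|U(t)-\Pi_mU(t)\|_2^2.\tag{3}$$

All limits as $t\to0$ are essential limits, that is, Lebesgue null sets are ignored. When $f$ has such a limit we call it $f(0)$.

THEOREM 1. *Assume that*

$$\lim_{m\to\infty}\limsup_{t\to0}r_m(t)=0.\tag{4}$$

*Let $\eta\ge0$ be integrable and $\mathcal I$-measurable. Then the relations*

$$\frac{\operatorname{Var}(S_n)}{b_n^2}\to E\eta\qquad\text{and}\qquad E_{\mathcal I}e^{i\theta S_n/b_n}\to e^{-\theta^2\eta/2}\ \text{ in }L^1\text{ for all }\theta\in\mathbb R\tag{5}$$

*hold for every admissible filter if and only if*

$$E_{\mathcal I}|U(t)|^2\to\eta\quad\text{in }L^1\text{ as }t\to0.\tag{6}$$

*In that case $E\eta=2\pi f(0)$ and $S_n/b_n\Rightarrow\sqrt\eta N$. If $\xi$ is ergodic, (6) just says that $f$ has a limit at zero and $\eta=2\pi f(0)$.*

Condition (4) asks that $f^\circ$ vanish at zero and that the values of $U$ near zero be asymptotically precompact. The special case in which they converge corresponds to martingale approximation. For ordinary partial sums, such approximations were characterized by Zhao and Woodroofe [20].

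COROLLARY 2. *Let $d\in L^2$ be real with $P_0d=d$. Then $\|S_n-\sum_jb_{n,j}\,d\circ T^j\|_2=o(b_n)$ for every admissible filter if and only if*

$$f^\circ(t)\to0\quad\text{and}\quad\|U(t)-d\|_2\to0\qquad\text{as }t\to0.\tag{7}$$

*Under (7), relations (4)–(6) hold with $\eta=E_{\mathcal I}d^2$, and $n^{-1}E((\xi_1+\dots+\xi_n)^2|\mathcal F_0)\to\eta$ in $L^1$. Each of the following implies (7) for some $d$:*

(a) *$\xi$ is adapted and $\inf_{j\ge1}\Gamma_j=0$.*

(b) *$\xi_0^\circ=0$ and $\sum_ku_ke^{ikt}$ converges in $L^2$ uniformly for $t$ near zero. This includes Hannan's condition $\sum_k\|u_k\|_2<\infty$.*

(c) *$\xi$ is adapted and, for some $\delta>0$,*

$$\sum_{n\ge1}\frac{V_n}{n^{3/2}}<\infty,\qquad\text{where }V_n=\sup_{|t|\le\delta}\Big\|E\Big(\sum_{k=0}^{n-1}e^{ikt}\xi_k\Big|\mathcal F_0\Big)\Big\|_2.\tag{8}$$

Part (a) already contains Theorem 1 of [15]. Its proof also shows that $f$ exists and is continuous in that case.

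Our next result says that Theorem 1 cannot be improved by any other condition on the array $\gamma$. By orthogonality,

$$\gamma(k,j)=E\xi_k^\circ\xi_0^\circ+\sum_{l\ge j}E[u_{k+l}u_l].\tag{9}$$

Knowing $\gamma$ is therefore the same as knowing $f^\circ$ and the Gram matrix of $(u_k)$. In particular, (2), (4), (8) and the $L^2$ conditions of Hannan, Gordin [6] and Maxwell and Woodroofe [12] depend only on $\gamma$.

By a *copy* of $\xi$ we mean a sequence $\xi'$, built as above on its own underlying sequence $(Y_j')$, that has the same array $\gamma$. Its sums (1) are denoted by $S_n'$. The words residual and meager refer to Baire category in $\ell^2$.

THEOREM 3. *The following are equivalent:*

(i) *Condition (4) holds and $f$ has a limit at zero.*

(ii) *For every ergodic copy of $\xi$ and every admissible filter, $S_n'/b_n$ converges in distribution.*

*If (4) fails, there are an ergodic sub-Gaussian copy and a residual set of admissible filters for which no centering and scaling makes $S_n'$ converge in distribution to $N$. This copy is adapted if $\xi$ is, and $(Y_j')$ is i.i.d. if $f^\circ=0$.*

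It was observed in [15] that Gordin's condition does not imply the CLT for linear processes, using an example based on an unbounded spectral density. One might hope that it suffices once $f$ is continuous. It does not, even when $f$ is constant.

PROPOSITION 4. *There is an adapted functional $\xi$ of an i.i.d. sequence, with sub-Gaussian orthonormal terms, such that*

$$\sup_n\|E(\xi_1+\dots+\xi_n|\mathcal F_0)\|_2<\infty,$$

*and yet, for some admissible filter, no centering and scaling makes $S_n$ converge in distribution to $N$.*

In particular, one cannot take $\delta=0$ in (8), which would give the Maxwell–Woodroofe condition.

Theorem 3 concerns all sequences with a given array. An individual sequence, a Gaussian one for instance, may satisfy the CLT without (4). The next theorem settles the question for an individual sequence. It makes no use of the filtration.

THEOREM 5. *For any centered stationary sequence with bounded spectral density, the following are equivalent:*

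(i) *$E_{\mathcal I}|S_n|/b_n$ converges in probability for every admissible filter.*

(ii) *The same holds for a nonmeager set of admissible filters.*

(iii) *There is a finite $\mathcal I$-measurable $\eta\ge0$ such that $E_{\mathcal I}e^{i\theta S_n/b_n}\to e^{-\theta^2\eta/2}$ in $L^1$ for all $\theta$ and every admissible filter.*

*These statements imply that $E_{\mathcal I}S_n^2/b_n^2\to\eta$ in probability. If $\xi$ is ergodic, they imply that $f$ has a limit at zero and that $\eta=2\pi f(0)$.*

Thus, for ergodic innovations, the CLT holds for all admissible filters as soon as the numerical sequence $E|S_n|/b_n$ converges for each of them. The value of the limit need not be known, and a priori it may depend on the filter.

Our method also gives the optimal condition for a single filter, without continuity of $f$.

PROPOSITION 6. *Let $\xi$ be ergodic and fix a filter with $\sigma_n=\|S_n\|_2\to\infty$. If*

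$$\lim_{m\to\infty}\limsup_{n\to\infty}\frac1{\sigma_n^2}\int_{-\pi}^{\pi}\Big|\sum_jb_{n,j}e^{ijt}\Big|^2r_m(t)\,dt=0,$$

*then $S_n/\sigma_n\Rightarrow N$. Otherwise this conclusion fails for some ergodic copy of $\xi$.*

The closest precursor of Theorems 1 and 3 and of Proposition 6 is the work of Volný, Woodroofe and Zhao [19]. For ordinary partial sums of superlinear processes, that is, countable sums of linear processes, they gave a precompactness condition that is best possible among conditions on the coefficients. The use of such sums for counterexamples goes back to Herrndorf [9]. Theorem 5 is related in spirit to characterizations of the normal law by absolute moments of linear forms in independent variables; see [2].

Section 2 proves the general results. Section 3 gives applications and the construction behind Proposition 4. The Appendix contains two deterministic lemmas.

## 2. Proofs.

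For $c\in\ell^2$, write $\xi(c)=\sum_jc_j\xi_j$, $\hat c(t)=\sum_jc_je^{ijt}$ and $(\tau c)_j=c_{j+1}$. The norm of $\ell^2$ is $\|\cdot\|$. Then $E\xi(c)^2=\int|\hat c|^2f$ and $\xi(\tau c)=\xi(c)\circ T^{-1}$.

Call a sequence $(c^n)$ in $\ell^2$ *flat* if it is bounded and $\|c^n-\tau c^n\|\to0$. With $B_n=\tau+\dots+\tau^n$ we have $S_n=\xi(B_na)$, $b_n=\|B_na\|$ and $\|B_na-\tau B_na\|\le2\|a\|$. Hence $(B_na/b_n)$ is flat for every admissible filter, as was noticed in [15]. Lemma A.1 provides a converse.

We use the martingale CLT in the following form ([13] and [8], Theorem 3.2). Let $(D_{n,k})$ be a martingale difference array with finite rows. Suppose that $E\max_kD_{n,k}^2$ is bounded, and that $\max_k|D_{n,k}|\to0$ and $\sum_kD_{n,k}^2\to v<\infty$ in probability. If $v$ is constant, then $\sum_kD_{n,k}\Rightarrow\sqrt vN$. If $v$ is random, $1\le k\le n$ and the filtration does not depend on $n$, the convergence is stable: $(Z,\sum_kD_{n,k})\Rightarrow(Z,\sqrt vN)$ for every random vector $Z$.

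Apply the Gram–Schmidt procedure to $u_0,u_1,u_{-1},\dots$ to get a real orthonormal family $(h_p)_{p\in I_1}$. Set

$$\beta_{p,k}=E[u_kh_p],\qquad\phi_p(t)=\sum_k\beta_{p,k}e^{ikt},\qquad\alpha_{p,k}(c)=\sum_jc_j\beta_{p,j-k}.$$

The sequence $\alpha_p(c)=(\alpha_{p,k}(c))_k$ has Fourier transform $\hat c\,\overline{\phi_p}$. Since $P_k\xi_j=u_{j-k}\circ T^k$, we have the orthogonal expansion

$$\xi(c)=\xi^\circ(c)+\sum_{p\in I_1}\sum_k\alpha_{p,k}(c)\,h_p\circ T^k.\tag{10}$$

Let $\xi^{(m)}(c)$ be the part of the double sum given by the finitely many $p$ with $\Pi_mh_p=h_p$. Then

$$\|\xi(c)-\xi^{(m)}(c)\|_2^2=\int|\hat c|^2r_m.\tag{11}$$

In the next two lemmas, $(c^n)$ is a sequence in $\ell^2$ with $\|c^n-\tau c^n\|\to0$ and $\sup_n\|\xi(c^n)\|_2<\infty$, and

$$R=\lim_{m\to\infty}\limsup_{n\to\infty}\int|\hat c^n|^2r_m.$$

The limit exists because $r_m$ decreases with $m$.

LEMMA 7. *If $R=0$, then $E_{\mathcal I}e^{i\xi(c^n)}-\exp(-\frac12E_{\mathcal I}\xi(c^n)^2)\to0$ in $L^1$.*

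PROOF. By (11), it suffices to prove the assertion for $\xi^{(m)}(c^n)$ with $m$ fixed. Write $\alpha_p^n=\alpha_p(c^n)$ and

$$\xi^{(m)}(c^n)=\sum_kD_{n,k},\qquad D_{n,k}=\sum_p\alpha_{p,k}^n\,h_p\circ T^k,$$

where $p$ runs over a finite set. Because $|\phi_p|^2\le2\pi f$, each sequence $(\alpha_p^n)_n$ is flat. Arguing along subsequences, we may assume that $\langle\alpha_p^n,\alpha_q^n\rangle\to\rho_{pq}$ for all $p,q$. As $\mathcal I\subset\mathcal F_{-\infty}$, it follows that

$$E_{\mathcal I}\xi^{(m)}(c^n)^2\to v:=\sum_{p,q}\rho_{pq}E_{\mathcal I}(h_ph_q).$$

Fix $p,q$ and let $x_k^n=\alpha_{p,k}^n\alpha_{q,k}^n$. By the Cauchy–Schwarz inequality, $\sum_k|x_k^n|$ is bounded and $\sum_k|x_k^n-x_{k+1}^n|\to0$. Therefore, for every $Z\in L^1$,

$$\sum_kx_k^n\,(Z\circ T^k-E_{\mathcal I}Z)\to0\quad\text{in }L^1.$$

Indeed, this is clear for invariant $Z$, it follows by summation by parts for $Z=Z_1-Z_1\circ T$, and sums of such variables are dense in $L^1$. Taking $Z=h_ph_q$, we get $\sum_kD_{n,k}^2\to v$ in $L^1$.

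With $p=q$ we also have $\sup_k(\alpha_{p,k}^n)^2\le\sum_k|x_k^n-x_{k+1}^n|\to0$. For every $L>0$,

$$E\sup_k(\alpha_{p,k}^n\,h_p\circ T^k)^2\le L\sup_k(\alpha_{p,k}^n)^2+\|\alpha_p^n\|^2E[h_p^2;h_p^2>L],$$

and so $E\sup_kD_{n,k}^2\to0$.

Restrict each row to a finite range of $k$, with an error tending to zero in $L^2$. Along a further subsequence,

$$E_{\mathcal I}\Big(\max_kD_{n,k}^2+\Big|\sum_kD_{n,k}^2-v\Big|\Big)\to0\quad\text{a.s.}$$

Under almost every regular conditional probability given $\mathcal I$, the variable $v$ is constant. The $D_{n,k}$ are still martingale differences under it, since the $\mathcal F_k$ are countably generated and contain $\mathcal I$ up to null sets. The martingale CLT now gives $E_{\mathcal I}\exp(i\sum_kD_{n,k})\to e^{-v/2}$ a.s. □

LEMMA 8. *An ergodic copy of $\xi$ always exists. If $R>0$, there is an ergodic sub-Gaussian copy $\xi'$ such that a subsequence of $\xi'(c^n)$ converges to a law that is neither normal nor degenerate. This copy is adapted if $\xi$ is, and $(Y'_j)$ is i.i.d. if $f^\circ=0$.*

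PROOF. We first describe a family of copies. If $f^\circ=0$, let $I_0=\varnothing$. Otherwise let $I_0$ be a copy of $\{1,2,\dots\}$ disjoint from $I_1$, and for $p\in I_0$ put

$$\phi_p(t)=\sqrt{2\pi f^\circ(t)}\;\mathbf 1\{\pi2^{-p}<|t|\le\pi2^{1-p}\}.$$

These functions have real Fourier coefficients $\beta_{p,k}$, and we define $\alpha_{p,k}(c)$ as before. With $I=I_0\cup I_1$ we have $\sum_{p\in I}|\phi_p|^2=2\pi f$.

Let $J_1,J_2,\dots$ be disjoint finite subsets of $I$, possibly empty, and let $M_1,M_2,\dots$ be positive integers. Take independent standard normal variables $Z_{p,k}$ and $G_{l,k}$. Define

$$\zeta_{l,k}=2\cdot\mathbf 1\{G_{l,k}+G_{l,k-1}+\dots+G_{l,k-M_l}>0\}.$$

Put $e_{p,k}=\sqrt{\zeta_{l,k}}\,Z_{p,k}$ if $p\in J_l$, and $e_{p,k}=Z_{p,k}$ if $p$ lies in no $J_l$. The $e_{p,k}$ are orthonormal. Let

$$\xi_j'=\sum_{p\in I}\sum_k\beta_{p,j-k}\,e_{p,k},\qquad Y_k'=\big((Z_{p,k})_{p\in I_1},\ (G_{l,k})_{l\ge1},\ (e_{p,k+s})_{p\in I_0,\,s\in\mathbb Z}\big).$$

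The sequence $(Y_k')$ is a factor of an i.i.d. sequence, hence ergodic, and it is i.i.d. if $I_0=\varnothing$. In its filtration, $(e_{p,k})_k$ is a martingale difference sequence for $p\in I_1$ and is $\mathcal F'_{-\infty}$-measurable for $p\in I_0$. Thus $P_0'\xi_k'=\sum_{p\in I_1}\beta_{p,k}e_{p,0}$, and $E(\xi_j'|\mathcal F'_{-\infty})$ has spectral density $f^\circ$. By (9), $\xi'$ is a copy of $\xi$. If $\xi$ is adapted, then $\beta_{p,k}=0$ for $p\in I_1$ and $k<0$, so $\xi'$ is adapted.

Given the variables $G_{l,k}$, the sum $\xi'(c)$ is centered normal with variance

$$V(c)=\sum_{p\notin\bigcup J_l}\|\alpha_p(c)\|^2+\sum_lV^{(l)}(c),\qquad V^{(l)}(c)=\sum_{p\in J_l}\sum_k\alpha_{p,k}(c)^2\zeta_{l,k}.$$

Since $V(c)\le2E\xi(c)^2$, the copy is sub-Gaussian and every moment of $\xi'(c^n)$ is bounded in $n$. The $V^{(l)}(c)$ are independent, so for every $l$

$$E\xi'(c)^4-3(E\xi'(c)^2)^2=3\operatorname{Var}V(c)\ge3\operatorname{Var}V^{(l)}(c).\tag{12}$$

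Now suppose that $R>\varepsilon>0$. For any finite $J\subset I$ there is an $m$ such that $\sum_{p\notin J}|\phi_p|^2\ge2\pi r_m$ in a neighborhood of zero. Outside this neighborhood, the integral of $|\hat c^n|^2$ tends to zero by (A.1). Hence

$$\limsup_n\sum_{p\notin J}\|\alpha_p(c^n)\|^2>\varepsilon.$$

We can therefore choose, by induction, $n_1<n_2<\cdots$ and disjoint finite sets $J_l$ with $s_l:=\sum_{p\in J_l}\|\alpha_p(c^{n_l})\|^2>\varepsilon$.

For fixed $l$ and $k$, we have $P(\zeta_{l,k}\ne\zeta_{l,0})\to0$ as $M_l\to\infty$. Consequently $\|V^{(l)}(c^{n_l})-s_l\zeta_{l,0}\|_2\to0$. As $\operatorname{Var}\zeta_{l,0}=1$, we may fix $M_l$ so that $\operatorname{Var}V^{(l)}(c^{n_l})\ge\varepsilon^2$. By (12), every limit law of the tight sequence $\xi'(c^{n_l})$ has fourth cumulant at least $3\varepsilon^2$. □

PROOF OF THEOREM 1. By (4) and (A.1), $R=0$ for every flat sequence. Apply Lemma 7 to $c^n=\theta B_na/b_n$. It shows that the second relation in (5) is equivalent to $E_{\mathcal I}S_n^2/b_n^2\to\eta$ in probability. By Scheffé's lemma, (5) as a whole is equivalent to

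$$E_{\mathcal I}S_n^2/b_n^2\to\eta\quad\text{in }L^1.\tag{13}$$

Let $w(t)=E_{\mathcal I}|U(t)|^2$. This is a bounded, even, measurable function with values in the separable space $L^1$. For $A\in\mathcal I$, the sequence $(\xi_j\mathbf 1_A)$ has projections $u_k\mathbf 1_A$. Computing its variances, we find

$$E_{\mathcal I}\xi(c)^2=\frac1{2\pi}\int|\hat c|^2w+E_{\mathcal I}\xi^\circ(c)^2.$$

Since $f^\circ\le r_m$, condition (4) gives $f^\circ(t)\to0$, so the last term tends to zero in $L^1$ along flat sequences. By Lemma A.2, (13) holds for all admissible filters if and only if (6) holds.

Lemma A.2 applied to $2\pi f$ shows that the first relation in (5) holds for all admissible filters exactly when $2\pi f(t)\to E\eta$. If $\xi$ is ergodic, then $E_{\mathcal I}S_n^2=\operatorname{Var}(S_n)$, and the last assertion follows from (13). □

PROOF OF COROLLARY 2. The sequence $\xi_j-d\circ T^j$ has spectral density $f^\circ+\|U-d\|_2^2/2\pi$, so the equivalence follows from Lemma A.2.

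Under (7), $d$ lies in the closed span of the $u_k$, and

$$2\pi\limsup_{t\to0}r_m(t)=\|d-\Pi_md\|_2^2\to0.$$

Also (6) holds with $\eta=E_{\mathcal I}d^2$, so Theorem 1 applies. A filter with one nonzero term gives $\|\sum_{k=1}^n(\xi_k-d\circ T^k)\|_2=o(\sqrt n)$. Hence $n^{-1}E((\xi_1+\dots+\xi_n)^2|\mathcal F_0)$ has the same $L^1$ limit as $E(n^{-1}\sum_{k=1}^nd^2\circ T^k|\mathcal F_0)$, which is $\eta$.

It remains to consider (a)–(c). Any limit of $U$ at zero is real, because $U(-t)=\overline{U(t)}$, and it is fixed by $P_0$. Case (b) is then immediate.

In case (a), the stationary sequence $(E(\xi_k|\mathcal F_{k-j}))_k$ has covariance $\gamma(k,j)$ at lag $k\ge0$. Its projections are $u_k\mathbf 1\{k\ge j\}$, and its conditional expectation given $\mathcal F_{-\infty}$ is $\xi^\circ$. Bounding its spectral density by the sum of its covariances, we get

$$2\pi f^\circ(t)+\Big\|U(t)-\sum_{k=0}^{j-1}u_ke^{ikt}\Big\|_2^2\le2\Gamma_j\quad\text{a.e.}$$

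So $f^\circ=0$, and $U$ agrees a.e. with a uniform limit of trigonometric polynomials. In particular $U$ and $f=\|U\|_2^2/2\pi$ are continuous.

In case (c) we run the resolvent argument of [12] uniformly in $|t|\le\delta$. For $h\in L^2(\mathcal F_0)$ let $Qh=E(h\circ T|\mathcal F_0)$. Then

$$\|P_0h\|_2^2=\|h\|_2^2-\|Qh\|_2^2\le2\|h\|_2\|h-e^{it}Qh\|_2.$$

Put $\lambda_m=1-2^{-m}$ and $g_m=\sum_{k\ge0}\lambda_m^ke^{ikt}Q^k\xi_0$. Since $g_m-e^{it}Qg_m=\xi_0-2^{-m}e^{it}Qg_m$, we obtain

$$\|P_0(g_{m+1}-g_m)\|_2\le2^{(1-m)/2}(\|g_m\|_2+\|g_{m+1}\|_2).$$

Summation by parts gives $\|g_m\|_2\le2^{-m}\sum_n\lambda_m^{n-1}V_n$. Moreover, $\sum_m2^{-3m/2}\lambda_m^{n-1}=O(n^{-3/2})$. By (8), the functions $P_0g_m$, which are Abel means of $U$, converge uniformly on $[-\delta,\delta]$. So $U$ has a continuous version there.

Finally, on $[-\delta,\delta]$ the $n$th Fejér mean of $2\pi f^\circ$ equals $n^{-1}\|\sum_{k=0}^{n-1}e^{ikt}\xi_k^\circ\|_2^2\le V_n^2/n$. As (8) implies $\liminf V_n^2/n=0$, we conclude that $f^\circ=0$ a.e. on this interval. □

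PROOF OF THEOREM 5. Admissible filters form a residual set by Lemma A.1, so (i) implies (ii). We shall use the formula

$$|x|=\frac2\pi\int_0^\infty\frac{1-\cos\theta x}{\theta^2}\,d\theta.\tag{14}$$

Since $E(1-\cos(\theta S_n/b_n))\le\min(2,C\theta^2)$, dominated convergence in (14) shows that (iii) implies (i). We now assume (ii) and prove the remaining assertions in five steps.

*Step 1: one flat sequence has a mixed normal limit.* We construct a flat sequence of unit vectors $(g^K)$ and an integrable, $\mathcal I$-measurable $\eta\ge0$ such that

$$\xi(g^K)\Rightarrow\sqrt\eta N\quad\text{stably}.\tag{15}$$

This is an instance of the subsequence CLT of Gaposhkin [5] and Chatterji [3]. We include the argument.

Let $y^l\in\ell^2$ be a real unit vector whose Fourier transform is supported in $\{1/(l+1)<|t|<1/l\}$. The $y^l$ are orthonormal, so $\xi(y^l)\to0$ weakly in $L^2$. Take increasing finite sigma fields $\mathcal A_q$ that generate the whole sigma field, and put $q_0=1$. Choose alternately $l_k>l_{k-1}$ and $q_k>q_{k-1}$ so that

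$$\|E(\xi(y^{l_k})|\mathcal A_{q_{k-1}})\|_2\le2^{-k},\qquad\|\xi(y^{l_k})-E(\xi(y^{l_k})|\mathcal A_{q_k})\|_2\le2^{-k}.$$

The differences $d_k$ of the two conditional expectations are martingale differences, bounded in $L^2$, with $\sum_k\|d_k-\xi(y^{l_k})\|_2<\infty$.

By Komlós' theorem [11], a sequence bounded in $L^1$ has a subsequence whose Cesàro means converge a.s. to an integrable limit. After relabeling, we may thus assume that $K^{-1}\sum_{k\le K}d_k^2\to\eta$ a.s. Then $K^{-1}\max_{k\le K}d_k^2$ tends to zero a.s. and has bounded expectation. The martingale CLT gives (15) for $g^K=K^{-1/2}\sum_{k\le K}y^{l_k}$.

These unit vectors tend weakly to zero, and $\|g^K-\tau g^K\|^2\le K^{-1}\sum_kl_k^{-2}\to0$. Hence $\|\xi(g^K)\circ T-\xi(g^K)\|_2\to0$. The weak limit $e^{-\eta/2}$ of $e^{i\xi(g^K)}$ is therefore invariant.

*Step 2: the first absolute moment.* Put $\kappa=\sqrt{2\eta/\pi}$ and

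$$\Delta(c)=\big\|E_{\mathcal I}|\xi(c)|-\kappa\|c\|\big\|_1.$$

We claim that $\Delta(c^n)\to0$ for every flat sequence. If not, by homogeneity there is a flat sequence of unit vectors with $\inf_n\Delta(c^n)>0$.

By Lemma A.1, the nonmeager set in (ii) contains a filter that follows both $(c^n)$ and $(g^K)$. For this filter, $E_{\mathcal I}|S_n|/b_n$ converges in $L^1$, being bounded in $L^2$. By (15) and uniform integrability, $E[\mathbf 1_A|\xi(g^K)|]\to E[\mathbf 1_A\kappa]$ for every $A\in\mathcal I$. So the limit is $\kappa$, which contradicts $\inf_n\Delta(c^n)>0$.

*Step 3: the real part of the characteristic function.* Let $(c^n)$ be a flat sequence of unit vectors and let $s\ge0$ be an integer. For fixed $n$ and $K\to\infty$, we have $\|c^n+\sqrt s\,g^K\|^2\to1+s$. Also, by (15),

$$E_{\mathcal I}|\xi(c^n+\sqrt s\,g^K)|\to E_{\mathcal I}|\xi(c^n)+\sqrt{s\eta}\,N|\quad\text{weakly in }L^1.$$

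The norm is weakly lower semicontinuous, so

$$\big\|E_{\mathcal I}|\xi(c^n)+\sqrt{s\eta}\,N|-\kappa\sqrt{1+s}\big\|_1\le\sup_{K\ge n}\Delta(c^n+\sqrt s\,g^K).$$

The right side tends to zero by Step 2, because $(c^n+\sqrt s\,g^{K_n})$ is flat for any choice of $K_n\ge n$. Any subsequence therefore has a further subsequence along which, almost surely,

$$E_{\mathcal I}|\xi(c^n)+\sqrt{s\eta}\,N|\to\kappa\sqrt{1+s}\qquad\text{for all }s=0,1,2,\dots\tag{16}$$

Fix a point where (16) holds, and let $\mu_n$ be the conditional law of $\xi(c^n)$ given $\mathcal I$ at that point. The case $s=0$ shows that $(\mu_n)$ is tight, and that it converges to the point mass at zero if $\eta=0$.

Suppose that $\eta>0$, and let $\varphi$ be the real part of the characteristic function of a limit point of $(\mu_n)$. Subtract (16) for $s$ from (16) for $s+1$. By (14) and dominated convergence,

$$\frac2\pi\int_0^\infty\varphi(\theta)\,e^{-s\eta\theta^2/2}\,\frac{1-e^{-\eta\theta^2/2}}{\theta^2}\,d\theta=\kappa\big(\sqrt{s+2}-\sqrt{s+1}\big).$$

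The same identities hold with $e^{-\eta\theta^2/2}$ in place of $\varphi$. Hence the integrable function

$$\big(\varphi(\theta)-e^{-\eta\theta^2/2}\big)\big(1-e^{-\eta\theta^2/2}\big)\theta^{-2}$$

is orthogonal on $(0,\infty)$ to all polynomials in $e^{-\eta\theta^2/2}$. By the Weierstrass theorem it vanishes, so $\varphi(\theta)=e^{-\eta\theta^2/2}$.

We have shown that $E_{\mathcal I}\cos(\theta\xi(c^n))\to e^{-\eta\theta^2/2}$ in $L^1$. Passing to subsequences along which the norms converge, we deduce that, for every flat sequence,

$$\Lambda(c^n)\to0,\qquad\text{where }\Lambda(c)=\big\|E_{\mathcal I}\cos\xi(c)-e^{-\eta\|c\|^2/2}\big\|_1.\tag{17}$$

*Step 4: the imaginary part.* Let $\psi(c)=E_{\mathcal I}e^{i\xi(c)}$. By the ergodic theorem,

$$|\psi(c)|^2=\lim_{M\to\infty}\frac1M\sum_{k=1}^ME_{\mathcal I}\cos\xi(c-\tau^kc)\quad\text{in }L^1.$$

Since $\|c-\tau^kc\|^2\to2\|c\|^2$ as $k\to\infty$, it follows that

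$$\big\||\psi(c)|^2-e^{-\eta\|c\|^2}\big\|_1\le\sup_k\Lambda(c-\tau^kc).$$

If $(c^n)$ is flat, so is $(c^n-\tau^{k_n}c^n)$ for any integers $k_n$. The right side therefore tends to zero along $(c^n)$. Together with (17), this gives $|\psi(c^n)|^2-(\operatorname{Re}\psi(c^n))^2\to0$ in $L^1$. So $\operatorname{Im}\psi(c^n)\to0$, and

$$E_{\mathcal I}e^{i\xi(c^n)}-e^{-\eta\|c^n\|^2/2}\to0\quad\text{in }L^1\text{ for every flat sequence}.\tag{18}$$

This proves (iii).

*Step 5: the variance.* We use random weights, in the spirit of Sudakov [18]. Fix a unit vector $c$ and put $\tilde c=K^{-1/2}\sum_{k=1}^K\epsilon_k\tau^{s_k}c$. Here the $\epsilon_k$ are fair signs and the $s_k$ are uniform on $\{1,\dots,M\}$, all independent. The average of $\cos\xi(\tilde c)$ over these auxiliary variables is

$$\Big(\frac1M\sum_{s=1}^M\cos\frac{\xi(\tau^sc)}{\sqrt K}\Big)^K.$$

As $M\to\infty$ this tends a.s. to $(E_{\mathcal I}\cos(\xi(c)/\sqrt K))^K$, which tends to $\exp(-\frac12E_{\mathcal I}\xi(c)^2)$ as $K\to\infty$.

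For fixed $K$ and $M\to\infty$, the shifts $s_k$ separate. So $\|\tilde c\|\to1$ and $\|\tilde c-\tau\tilde c\|\to\|c-\tau c\|>0$ in probability. Consequently,

$$\big\|\exp(-\tfrac12E_{\mathcal I}\xi(c)^2)-e^{-\eta/2}\big\|_1\le\sup\{\Lambda(x):\|x\|\le2,\ \|x-\tau x\|\le2\|c-\tau c\|\}.$$

By (17), $E_{\mathcal I}\xi(c^n)^2\to\eta$ in probability for every flat sequence of unit vectors. If $\xi$ is ergodic, this reads $\int|\hat c^n|^2f\to\eta$, and Lemma A.2 gives $2\pi f(t)\to\eta$. □

PROOF OF THEOREM 3. Copies share the functions $f$ and $r_m$, so (i) implies (ii) by Theorem 1.

Suppose that (4) fails. There is then an $\varepsilon>0$ such that each symmetric set $A_n=\{|t|<1/n:r_n(t)>\varepsilon\}$ has positive measure. Let $c^n$ be the real unit vector whose Fourier transform is a positive multiple of $\mathbf 1_{A_n}$. This sequence is flat, and $\int|\hat c^n|^2r_m\ge2\pi\varepsilon$ for $n\ge m$.

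Lemma 8 yields a copy $\xi'$ and a subsequence along which $\xi'(c^n)$ has a nondegenerate, nonnormal limit. By Lemma A.1, for a residual set of admissible filters this law is a subsequential limit of $S_n'/b_n$. The convergence of types theorem then excludes the limit $N$ under any centering and scaling.

Finally, assume (ii). Convergence in distribution and boundedness in $L^2$ imply that $E|S_n'|/b_n$ converges, so Theorem 5 applies to every ergodic copy. Since such a copy exists, $f$ has a limit at zero. Since all the limit laws are normal or degenerate, the preceding paragraph shows that (4) holds. □

PROOF OF PROPOSITION 6. The vectors $c^n=B_na/\sigma_n$ satisfy $\|\xi(c^n)\|_2=1$ and $\|c^n-\tau c^n\|\le2\|a\|/\sigma_n\to0$. If $R=0$, apply Lemma 7 to $(\theta c^n)$. If $R>0$, apply Lemma 8. □

## 3. Examples.

*A case without martingale approximation.* Let $(Y_j)$ be ergodic, and let $d,d'$ be real orthonormal variables in the range of $P_0$. Consider the inner function $\chi(z)=\exp(-\frac{1+z}{1-z})$; compare the examples of Queffélec and Volný [17]. Define an adapted sequence by $\xi^\circ=0$ and

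$$U(t)=\frac{1+\chi(e^{it})}2\,d+\frac{1-\chi(e^{it})}2\,d'.$$

As $\chi(e^{it})=e^{-i\cot(t/2)}$, we have $f=1/2\pi$. Also $r_m=0$ for large $m$. Theorem 1 gives $S_n/b_n\Rightarrow N$ for every admissible filter. However, both $d$ and $d'$ are essential cluster values of $U$ at zero. So (7) fails, and with it (2) and Hannan's condition.

*Normal Markov chains.* Let $(Y_j)$ be a stationary Markov chain whose transition operator $Q$ is normal, and let $\xi_j=g(Y_j)$. Denote by $\rho$ the spectral measure of $g$ with respect to $Q$, which is carried by the closed unit disk. Peligrad [14] obtained the CLT for linear processes when $\int(1-|z|)^{-1}d\rho<\infty$. Under the weaker condition used for ordinary partial sums by Gordin and Lifshits [7], we have an exact answer.

COROLLARY 9. *Suppose that $f$ is bounded and $\int|1-z|^{-1}d\rho<\infty$. Then (5) holds, with some $\eta$, for every admissible filter if and only if $f$ has a limit at zero.*

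PROOF. Necessity follows from Lemma A.2. For sufficiency, dominated convergence gives

$$\frac1n\operatorname{Var}(\xi_1+\dots+\xi_n)\to\sigma^2=\int\frac{1-|z|^2}{|1-z|^2}\,d\rho,$$

so that $2\pi f(0)=\sigma^2$.

Let $d\nu=(1-|z|^2)\,d\rho$. For $k\ge0$ we have $u_k=Q^kg(Y_0)-Q^{k+1}g(Y_{-1})$, whence $E[u_ku_l]=\int z^k\bar z^l\,d\nu$. The map $u_k\mapsto z^k$ thus extends to an isometry into $L^2(\nu)$, and it sends $U(t)$ to $(1-ze^{it})^{-1}$ for a.e. $t$.

As $t\to0$, these functions converge $\nu$-a.e. to $(1-z)^{-1}$, whose squared norm is $\sigma^2$. On the other hand, $2\pi f^\circ(t)+\|U(t)\|_2^2\to\sigma^2$. By Fatou's lemma, $f^\circ(t)\to0$ and $\|U(t)\|_2^2\to\sigma^2$. The convergence therefore takes place in $L^2(\nu)$, and (7) holds. □

*Fractional Brownian motion.* The CLT for all filters automatically yields a functional statement. It was obtained under Hannan's condition in [4] and under (2) in [14].

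COROLLARY 10. *Assume the equivalent statements of Theorem 5, which hold in particular under (4) and (6). Let $b_n^2$ be regularly varying with exponent $2H\in(0,2]$. Then the finite dimensional distributions of $(S_{[nt]}/b_n)_{0\le t\le1}$ converge to those of $\sqrt\eta\,W_H$, where $W_H$ is a standard fractional Brownian motion independent of $\eta$. If $H>1/2$, the convergence holds in $D[0,1]$.*

PROOF. A linear combination of finitely many vectors $B_{[nt]}a/b_n$ forms a flat sequence. Since $\|B_ka-B_la\|=b_{|k-l|}$, polarization gives

$$b_n^{-2}\langle B_{[ns]}a,B_{[nt]}a\rangle\to\tfrac12(s^{2H}+t^{2H}-|t-s|^{2H}).$$

The first assertion now follows from (18). If $1<\beta<2H$, regular variation gives $E(S_k-S_l)^2/b_n^2\le C(|k-l|/n)^\beta$ for $0\le k,l\le n$. Tightness follows from the usual moment criterion ([1], Theorem 13.5). □

*Uncorrelated innovations under Gordin's condition.* We build a function $U$ of constant norm that visits a new orthogonal direction on each of a sequence of very short frequency intervals.

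PROOF OF PROPOSITION 4. For $0<t_l<1/l$ and $0<\varepsilon_l\le1$, to be chosen, let

$$R_l(z)=\varepsilon_l\frac{1-z^2}{1-2z\cos t_l+z^2}=\frac{\varepsilon_l}2\Big(\frac{1+ze^{it_l}}{1-ze^{it_l}}+\frac{1+ze^{-it_l}}{1-ze^{-it_l}}\Big),\qquad F_l=\frac{R_l}{1+R_l}.$$

The function $R_l$ has positive real part in the open unit disk, and it is purely imaginary on the circle away from its poles. So $F_l$ is a rational function with real Taylor coefficients, and $|F_l|\le\min(1,|R_l|)$ on the closed disk. Moreover,

$$F_l(1)=0,\qquad F_l(e^{it_l})=1,\qquad|F_l|^2+|1-F_l|^2=1\ \text{ on the circle}.$$

Put $\Phi_l=F_l\prod_{k<l}(1-F_k)$ for $l\ge1$. We choose the parameters by induction. First take $t_l$ so small that $|\Phi_l(e^{it_l})|>1/2$. Then take $\varepsilon_l$ so small that $\Psi_l=\Phi_l/(1-z)$ has norm at most $2^{-l}$ in the Hardy space $H^2$. This is possible by dominated convergence.

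Let $\Psi_0=-\sum_{l\ge1}\Psi_l$ and $\Phi_0=1+(1-z)\Psi_0$. By telescoping,

$$\sum_{l=1}^L\Phi_l+\prod_{l=1}^L(1-F_l)=1,\qquad\sum_{l=1}^L|\Phi_l|^2+\prod_{l=1}^L|1-F_l|^2=1\quad\text{on the circle}.$$

The first identity shows that the product tends to $\Phi_0$ in $H^2$. The second then gives $\sum_{l\ge0}|\Phi_l|^2=1$ a.e. on the circle.

Let $Y_k=(Z_{l,k})_{l\ge0}$ consist of independent standard normal variables, and let $\mathsf L$ be the lag operator, $\mathsf LZ_{l,k}=Z_{l,k-1}$. Define

$$\xi_k=\sum_{l\ge0}\Phi_l(\mathsf L)Z_{l,k},\qquad W_k=\sum_{l\ge0}\Psi_l(\mathsf L)Z_{l,k}.$$

Both sequences are adapted and square integrable. We have $f^\circ=0$ and $U(t)=\sum_l\Phi_l(e^{it})Z_{l,0}$, so $f=1/2\pi$. Also $\xi_k=Z_{0,k}+W_k-W_{k-1}$, whence

$$\|E(\xi_1+\dots+\xi_n|\mathcal F_0)\|_2\le2\|W_0\|_2.$$

For a.e. $t$ in a neighborhood of $t_l$, taking the inner product with $Z_{l,0}$ gives

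$$\|U(t)-\Pi_mU(t)\|_2\ge\tfrac12-\|\Pi_mZ_{l,0}\|_2.$$

For fixed $m$ the last norm tends to zero as $l\to\infty$, because $\Pi_m$ has finite rank. Thus (4) fails.

Orthonormality and Gordin's condition depend only on the array $\gamma$. The copy of $\xi$ supplied by Theorem 3 therefore has all the required properties. □

## APPENDIX

*Facts about filters.* Let $(c^m)$ be a flat sequence of unit vectors. We say that a filter $a$ *follows* $(c^m)$ if $\|B_{n_l}a/b_{n_l}-c^{m_l}\|\to0$ for some $n_l\to\infty$ and $m_l\to\infty$.

LEMMA A.1. *The admissible filters that follow a given flat sequence of unit vectors form a residual subset of $\ell^2$.*

PROOF. We have

$$2\pi b_n^2=\int_{-\pi}^{\pi}|\hat a(t)|^2\,\frac{1-\cos nt}{1-\cos t}\,dt.$$

By dominated convergence, $b_n=o(n)$. If $|\hat a(t)|^2/(1-\cos t)$ is integrable, then $b_n$ is bounded. If it is not, the Riemann–Lebesgue lemma on the sets $\{|t|>\delta\}$ shows that $b_n\to\infty$. So a filter is admissible as soon as $b_n$ is unbounded.

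Let $O_L$ be the open set of filters for which there are $n,m\ge L$ with $b_n>L$ and $\|B_na/b_n-c^m\|<1/L$. Every element of $\bigcap_LO_L$ is admissible and follows $(c^m)$. It remains to see that $O_L$ is dense. Given $a$ and $\varepsilon>0$,

$$\Big\|\frac{B_n(a+\varepsilon c^m)}{n\varepsilon}-c^m\Big\|\le\frac{\|B_na\|}{n\varepsilon}+n\|c^m-\tau c^m\|.$$

Taking first $n$ and then $m$ large, we get $a+\varepsilon c^m\in O_L$. □

*Facts about limits at frequency zero.* Parseval's identity gives, for $0<\delta<\pi$,

$$\int_{|t|>\delta}|\hat c(t)|^2\,dt\le\frac{2\pi\|c-\tau c\|^2}{|1-e^{i\delta}|^2}.\tag{A.1}$$

For continuous spectral densities, the implication from (i) to (ii) below is Lemma A.3(iii) of [15].

LEMMA A.2. *Let $w$ be a bounded, even, measurable function on $[-\pi,\pi]$ with values in a separable Banach space, and let $x$ be an element of that space. The following are equivalent:*

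(i) *$w(t)\to x$ as $t\to0$.*

(ii) *$\frac1{2\pi}\int|\hat c^n|^2w\to x$ for every flat sequence of unit vectors.*

(iii) *The convergence in (ii) holds for $c^n=B_na/b_n$, for every admissible filter.*

PROOF. By (A.1), (i) implies (ii), and (iii) is a special case of (ii).

If (ii) fails, there is a flat sequence of unit vectors along which the integrals stay away from $x$. The integral is a Lipschitz function of $c$ on the unit sphere. So (iii) fails for any admissible filter that follows this sequence, and such filters exist by Lemma A.1.

Suppose that (i) fails. For some $\varepsilon>0$ and every $n$, the set $\{0<t<1/n:\|w(t)-x\|>2\varepsilon\}$ has positive measure. By separability it has a subset $A_n$ of positive measure whose image under $w$ has diameter at most $\varepsilon$. Let $c^n$ be the real unit vector whose Fourier transform is a positive multiple of the indicator of $A_n\cup(-A_n)$. This sequence is flat, and each integral in (ii) lies at distance at least $\varepsilon$ from $x$. So (ii) fails. □
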